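\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Picard modular threefolds]{Congruence Picard modular threefolds \\ with unipotent cusps are of general type}
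\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the smooth toroidal compactification of the quotient of the complex $3$-ball by a torsion-free congruence lattice with unipotent cusps is always of general type. More precisely, it satisfies $K^3\ge K\cdot c_2>0$, and the first inequality is sharp. General type is also obtained for non-congruence arithmetic lattices outside thirteen explicit commensurability classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset \mathrm{PU}(3,1)$ be a torsion-free non-uniform congruence lattice whose parabolic elements are unipotent, for instance a neat one. We show that the toroidal compactification $(\Xb,D)$ of the ball quotient is of general type, and that
\[
K_{\Xb}^3\ \ge\ \tfrac38\,(K_{\Xb}+D)^3
\]
(see Theorem \ref{main}). There is no further condition on the field, the Hermitian form or the level. In \S\ref{Ex.sec} we give an example where equality holds.

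The question behind this goes back to Hirzebruch \cite{Hir}, who found smooth toroidal compactifications of quotients of the $2$-ball which are birational to abelian surfaces. In dimension $n\ge3$, Di Cerbo--Di Cerbo \cite{DD} proved that $K_{\Xb}$ is nef, and for $n=3$ they deduced that the Kodaira dimension is at least $2$. Bakker--Tsimerman \cite[Theorem C]{BT} proved that $K_{\Xb}$ is big for $n\ge 4$. Recently, Memariansorkhabi--Yeung \cite{MY} showed that it is ample for $n\ge4$, and gave congruence examples with $n=3$ where it is not ample. Thus $n=3$ is the one dimension in which it remained undecided whether $\Xb$ must be of general type (see also Remark \ref{history}). Sufficient conditions for unitary Shimura varieties to be of general type, based on cusp forms of low weight, can be found in \cite{HM}.

We have $K_{\Xb}^3=(K_{\Xb}+D)^3-D^3$. The first term measures the volume of the ball quotient and the second measures the volume of its cusps; such volumes were compared by means of embedded horoballs in \cite{Par, BT}. Our main idea is to compute their ratio exactly, as the density of the set of transvections in $\Gamma$. For a congruence lattice this density is a product of local masses (Proposition \ref{mass}). The hypothesis on $\Gamma$ forces the trace pairing on its transvections to be divisible by an integer $M\ge5$ (Lemmas \ref{five} and \ref{attained}), and this divisibility makes the local masses small (Proposition \ref{local}).

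As an application, Hirzebruch's phenomenon does not occur for congruence lattices in any dimension $n\ge3$. We also get an inequality of Chern numbers and a bound for the number of cusps; see Corollaries \ref{alldim} and \ref{Chern}.

We do not settle the question for all lattices in $\mathrm{PU}(3,1)$. Theorem \ref{noncong} removes the congruence hypothesis for arithmetic lattices outside thirteen commensurability classes. The non-congruence lattices in those classes and the non-arithmetic lattices are not covered (Problem \ref{remaining}).

\section{Main results and proofs}

This section contains the proofs of the results above. A few numerical constants are collected in Appendix \ref{appendix}.

\subsection{Conventions and notation}\label{Notation}

\begin{itemize}
\item $F$ is an imaginary quadratic field of discriminant $-d$, with ring of integers $\OO$, class number $h_F$ and quadratic character $\chi_F$. It has $w_F$ roots of unity. The element $\delta=i\sqrt d$ generates the different.
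\item $(V,h)$ is a Hermitian space over $F$ of signature $(3,1)$, where $h$ is linear in the first variable. We put
\[
q(x)=h(x,x),\qquad \la x,y\ra=\delta\,h(x,y),\qquad G=\mathrm{SU}(V).
\]
The ball $\B$ is the set of negative lines in $V\otimes\R$. A subscript $p$ denotes completion at a prime $p$.
\item A \emph{hyperbolic pair} consists of isotropic vectors $e,f$ with $\la f,e\ra=1$. We fix one in $V$ and denote its orthogonal complement by $V_0$.
\item The form $q|_{V_0}$ is a multiple of the norm form of a definite quaternion algebra. Let $\Delta$ be the set of primes at which it is anisotropic. Then $\#\Delta$ is odd, and no prime in $\Delta$ splits in $F$. We put
\[
b_p=\frac{p}{p^2+1}\quad(p\in\Delta),\qquad b_p=1\quad(p\notin\Delta).
\]
A prime is called \emph{special} if it lies in $\Delta$ and ramifies in $F$.
\item $\Gamma\subset\mathrm{PU}(3,1)$ is a lattice commensurable with the image of an arithmetic subgroup of $G(\Q)$. Every non-uniform arithmetic lattice is of this form, and $(d,\Delta)$ determines its commensurability class.
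\item $\Gamma^1$ is the inverse image of $\Gamma$ in $G(\Q)$. We call $\Gamma$ a \emph{congruence lattice} if $\Gamma^1$ is a congruence subgroup. This includes the images of congruence subgroups of $\mathrm U(V)$ and $\mathrm{PU}(V)$.
\end{itemize}

\begin{Ass}[Unipotent cusps]\label{Ass}
The lattice $\Gamma$ is torsion-free and its parabolic elements are unipotent.
\end{Ass}

Under this assumption, $X=\Gamma\backslash\B$ has a smooth projective toroidal compactification $\Xb$. Its boundary $D$ is a disjoint union of abelian surfaces with anti-ample normal bundles \cite{AMRT, Mok}. The class $L=K_{\Xb}+D$ is nef and big, and it is trivial on $D$. Hence
\begin{equation}\label{K3}
K_{\Xb}^3=L^3-D^3 .
\end{equation}
Since $K_{\Xb}$ is nef \cite[Theorem 1.1]{DD}, the threefold $\Xb$ is of general type if and only if $D^3<L^3$.

\subsection{Transvections}

For a non-zero isotropic vector $v$, put $N_v(x)=\la x,v\ra v$. By a \emph{transvection} we mean an endomorphism $N=cN_v$ with $c\in\Q^\times$. We call it positive if $c>0$. We have $N^2=0$, $1+N\in G(\Q)$ and $N_{av}=\Nm(a)N_v$. For $N=cN_v$ and $N'=c'N_{v'}$, we define
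\[
\mu(N,N')=-\tr(NN')=cc'\Nm\la v,v'\ra .
\]
The same definitions apply over $\Q_p$. There we require that $F_pv$ be free of rank one, which is automatic unless $p$ splits.

For an arithmetic subgroup $\Gamma'\subset G(\Q)$, let $\T(\Gamma')$ be the set of transvections $N$ with $1+N\in\Gamma'$. An element of $\T(\Gamma')$ is \emph{primitive} if it is not of the form $kN$ with $N\in\T(\Gamma')$ and an integer $k\ge 2$. For a positive transvection $N=cN_v$ and a negative vector $x$, put
\begin{equation}\label{height}
Y_N(x)=\frac{-q(x)}{2c\sqrt d\,|h(x,v)|^2}.
\end{equation}
Write $x=\tau e+z+f$ with $z\in V_0\otimes\R$. Then $1+N_e$ acts by $\tau\mapsto\tau+1$, and $Y_{N_e}=\operatorname{Im}\tau-\frac{\sqrt d}{2}q(z)$. So the sets $\{Y_N>y\}$ are horoballs. Their volume modulo the stabilizer of $N$ is proportional to $y^{-3}$. We may therefore define $\rho(\Gamma')$ by
\begin{equation}\label{rho}
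\underset{x\in\Gamma'\backslash\B}{\operatorname{mean}}\
\#\{N\in\T(\Gamma')\text{ positive, primitive}\mid Y_N(x)>y\}
=\frac{\rho(\Gamma')}{(\pi y)^3}.
\end{equation}

The following relation is well known. We include the computation because the constant matters.

\begin{Lem}[{cf.\ \cite{BT}}]\label{ratio}
Under Assumption \ref{Ass}, we have $\rho(\Gamma^1)=D^3/L^3$.
\end{Lem}

\begin{proof}
A vertical translation in $\Gamma$ has a unique unipotent lift $1+N$ to $G(\R)$. Some power of this lift lies in $\Gamma^1$, so $N$ is rational. Thus the components $D_j$ of $D$ correspond to the $\Gamma$-orbits of positive primitive $N\in\T(\Gamma^1)$.

Let $\Gamma_N$ be the stabilizer of such an $N$, and put $t=4\pi Y_N$. Then $\Gamma_N\backslash\B$ is a punctured disc bundle in the normal bundle of $D_j$, on which $e^{-t}$ is the square of a Hermitian norm. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, the form $\theta=-dd^ct$ comes from $D_j$, and $\int_{D_j}\theta^2=D_j^3$. The invariant form
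\[
\omega=-dd^c\log t=\frac{\theta}{t}+\frac{dt\wedge d^ct}{t^2}
\]
represents $L/4$, and $\int_X\omega^3=L^3/64$ by \cite{Mum}. We have
\[
\int_{\Gamma_N\backslash\{Y_N>y\}}\omega^3=3D_j^3\int_{4\pi y}^\infty\frac{dt}{t^4}=\frac{D_j^3}{(4\pi y)^3}.
\]
The lemma follows by unfolding the left side of \eqref{rho}.
\end{proof}

Assumption \ref{Ass} enters the estimates only through the next lemma. It is a form of the usual argument behind Shimizu's lemma (cf.\ \cite{Par}).

\begin{Lem}\label{five}
Under Assumption \ref{Ass}, we have $\mu(N,N')\notin\{1,2,3,4\}$ for all $N,N'\in\T(\Gamma^1)$.
\end{Lem}

\begin{proof}
If $\mu=\mu(N,N')\ne0$, the images of $N$ and $N'$ span a non-degenerate plane. The element $g=(1+N)(1+N')$ is the identity on its orthogonal complement. On the plane, $g$ has determinant $1$ and trace $2-\mu$. For $\mu=1,2,3$, the image of $g$ in $\Gamma$ has order $6,4,3$ respectively. For $\mu=4$, the eigenvalues of $g$ are $-1,-1,1,1$. Its image then has order two or is a non-unipotent parabolic element.
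\end{proof}

Now let $U\subset G(\A_f)$ be a compact open subgroup, and put $\Gamma_U=U\cap G(\Q)$. Let $\T_p$ be the set of transvections $N$ over $\Q_p$ with $1+N\in U\cap G(\Q_p)$. This set is stable under conjugation by $U$ and under multiplication by non-zero elements of $\Z_p$. It contains a multiple of every transvection. Since $\Z$ is dense in $\prod_p\Z_p$, a rational transvection lies in $\T(\Gamma_U)$ if and only if it lies in every $\T_p$.

Traces are integral on a compact group, so $\mu(\T_p,\T_p)\subset\Z_p$. Let $m_p$ be the least valuation of an element of $\mu(\T_p,\T_p)$. For almost all $p$ we have $N_e,N_f\in\T_p$, and hence $m_p=0$. We put
\[
M=\prod_pp^{m_p}.
\]

\begin{Lem}\label{attained}
There are $N,N'\in\T(\Gamma_U)$ with $\mu(N,N')=M$.
\end{Lem}

\begin{proof}
After scaling by a unit, we find for each $p$ two elements of $\T_p$ with $\mu=M$. We can write them as $c_pN_{e_p}$ and $(M/c_p)N_{f_p}$, where $e_p,f_p$ is a hyperbolic pair in $V_p$. We may take $c_p=1$ for almost all $p$.

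As $F$ is imaginary, the map $\Q^\times\to\bigoplus_{p<\infty}\Q_p^\times/\Nm F_p^\times$ is surjective. Indeed, the product formula only determines the sign. So after rescaling $e_p$ and $f_p$, all $c_p$ are equal to a single $c\in\Q^\times$. Put $N=cN_e$ and $N'=(M/c)N_f$.

By Witt's theorem there is $g_p\in G(\Q_p)$ sending $e,f$ to $e_p,f_p$; the determinant can be corrected on $V_{0,p}$. Conjugation by $g_p$ moves $N$ and $N'$ into $\T_p$. For almost all $p$ they already lie in $\T_p$, and we take $g_p=1$ instead. By strong approximation \cite[Theorem 7.12]{PR}, we have $(g_p)_p=u\gamma$ with $u\in U$ and $\gamma\in G(\Q)$. Then $\gamma N\gamma^{-1}$ and $\gamma N'\gamma^{-1}$ lie in every $\T_p$.
\end{proof}

\subsection{A mass formula for the cusps}

Let $Z$ be the $\Q$-variety of isotropic vectors which span a free module of rank one. At each place, take the Haar measure $dv$ on $V$ which is self-dual for $\Tr_{F/\Q}h$. It induces the measure $\sigma=dv/dq$ on $Z$. Multiplication of vectors by $a\in F_p^\times$ multiplies $\sigma_p$ by $|\Nm a|_p^3$. Replacing $h$ by $ph$ multiplies $\sigma_p$ by $p^{-3}$.

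For $c\in\Q_p^\times$ and a non-split prime $p$, put
\[
S_p(c)=\{v\in Z(\Q_p)\mid cN_v\in\T_p\}.
\]
If $p$ splits, then $V_p=W\oplus W^\vee$ with $W=\Q_p^4$ and $q(x,\varphi)=\varphi(x)$. In this case we add to the definition of $S_p(c)$ the condition that $x$ be primitive in a chosen lattice $W_0\subset W$. For almost all $p$, we let $W_0$ come from a fixed lattice in $V$. The measure of $S_p(c)$ does not depend on $W_0$, since $\sigma_p$ is invariant under $(x,\varphi)\mapsto(ax,a^{-1}\varphi)$.

The number $\nu_p(c)=|c|_p^3\,\sigma_p(S_p(c))$ depends only on $c$ modulo $\Z_p^\times\Nm F_p^\times$. In particular it is independent of $c$ unless $p$ is inert. We define
\[
\nu_p=\begin{cases}\nu_p(1)+\nu_p(p)&(p\text{ inert}),\\ \nu_p(1)&(\text{otherwise}),\end{cases}
\qquad
\beta_p=\frac{(1-p^{-3})\,\nu_p}{(1-p^{-4})(1-\chi_F(p)p^{-3})}.
\]
The computations in \S\ref{local.sec} show that $\beta_p=1$ if $p\nmid d$ and $\T_p$ is the set of transvections preserving a self-dual lattice. This is the case for almost all $p$.

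\begin{Prop}[Mass formula]\label{mass}
We have
\[
\rho(\Gamma_U)=C(d)\prod_p\beta_p,\qquad\text{where}\quad
C(d)=\frac{30\pi^3h_F}{w_F\,d^{3/2}L(3,\chi_F)}.
\]
\end{Prop}

\begin{proof}
We use the mean value method of Siegel and Weil. By Witt's theorem, $G$ acts transitively on the rational points and on the adelic points of $Z$. The stabilizer is the semi-direct product of $\mathrm{SU}(V_0)$ and a unipotent group. Special unitary groups and unipotent groups have Tamagawa number one \cite{Wei}. Hence, for a measurable function $\phi\ge0$ on $Z(\A)$ and the invariant probability measure $dg$,
\begin{equation}\label{Siegel}
\int_{G(\Q)\backslash G(\A)}\sum_{v\in Z(\Q)}\phi(g^{-1}v)\,dg=\int_{Z(\A)}\phi\,d\sigma .
\end{equation}

Fix a vector $x_0\in V\otimes\R$ with $q(x_0)=-1$. For $g\in G(\A)$, let $n(g)$ be the number of positive rational transvections $N$ such that $Y_N(g_\infty x_0)>1$ and $g_p^{-1}Ng_p\in\T_p$ for all $p$. We have $Y_{kN}=Y_N/k$. So \eqref{rho} and strong approximation give
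\begin{equation}\label{mean1}
\int n(g)\,dg=\zeta(3)\,\rho(\Gamma_U)/\pi^3 .
\end{equation}

Next we count the transvections $cN_v$ separately for each class $c\in\Q_{>0}/\Nm F^\times$. By \eqref{height}, the real condition is $|h(x_0,v)|^2<R$ with $R=1/(2c\sqrt d)$. In orthonormal coordinates, $dv$ is $16$ times the Lebesgue measure. So the real factor is
\[
16\int_0^R\pi\cdot\frac{\pi^3r^2}{2}\,dr=\frac{\pi^4}{3c^3d^{3/2}} .
\]

Let $T$ be the norm one torus of $F$, and let $T_0$ be the maximal compact subgroup of $T(\A_f)$. Let $s$ be the number of ramified primes. The group $T(\Q)\backslash T(\A_f)/T_0$ is the class group modulo the classes of ambiguous ideals. By genus theory it has order $h_F/2^{s-1}$. Choose representatives $t_j$ for it.

For fixed $c$, the transvection $cN_v$ determines $v$ up to $T(\Q)$. If it is counted by $n(g)$, then exactly one coset $tT_0$ moves $g_f^{-1}v$ into $\prod_pS_p(c)$. There are exactly $w_F$ pairs $(j,u)$ with $u\in T(\Q)$ and $t_ju\in tT_0$. We apply \eqref{Siegel} for each $c$ and $j$, and use $c^{-3}=\prod_p|c|_p^3$. This gives
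\[
\int n(g)\,dg=\frac{h_F}{2^{s-1}w_F}\cdot\frac{\pi^4}{3d^{3/2}}\sum_c\prod_p\nu_p(c).
\]
The local classes of $c$ are subject only to the product formula, and $\nu_p(c)$ is independent of $c$ at the $s\ge 1$ ramified primes. So the sum equals $2^{s-1}\prod_p\nu_p$, and
\[
\int n(g)\,dg=\frac{h_F}{w_F}\cdot\frac{\pi^4}{3d^{3/2}}\cdot\frac{\zeta(3)}{\zeta(4)L(3,\chi_F)}\prod_p\beta_p .
\]
It remains to compare this with \eqref{mean1}, using $\zeta(4)=\pi^4/90$.
\end{proof}

\subsection{Bounds for the local masses}\label{local.sec}

For an $\OO_p$-lattice $\Lambda\subset V_p$, let $\T(\Lambda)$ be the set of transvections with $N\Lambda\subset\Lambda$. Part (iv) below is needed only in \S\ref{noncong.sec}.

\begin{Prop}\label{local}
If $m\le m_p$, then $\beta_p\le b_p\,\varepsilon_p(m)$ for the following values of $\varepsilon_p(m)$.
\begin{enumerate}[{\rm (i)}]
\item For every $p$, we can take $\varepsilon_p(0)=1$ and
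\[
\varepsilon_p(1)=
\begin{cases}
(1+p^{-2})/(p+1)&(p\text{ special}),\\
2/(p^3+1)&(p\text{ inert}),\\
(p+1)/(p^3+p)&(\text{otherwise}).
\end{cases}
\]
\item If $p$ does not split, we can take $\varepsilon_p(m+2)=p^{-3}\varepsilon_p(m)$.
\item If $3$ splits, we can take $\varepsilon_3(2)=2/27$. If $2$ splits, we can take $\varepsilon_2(3)=9/100$.
\end{enumerate}
Moreover, the following holds for every $p$.
\begin{enumerate}[{\rm (i)}]
\setcounter{enumi}{3}
\item There is a lattice $\Lambda$ with $\T_p\subset\T(\Lambda)$ such that, for each $N\in\T(\Lambda)\setminus p\T(\Lambda)$, some $N'\in\T(\Lambda)$ satisfies $\mu(N,N')=1$.
\end{enumerate}
\end{Prop}

\begin{proof}
At a non-split prime, the proof of (i) uses only three properties of $\T_p$: it is stable under $\Z_p\setminus\{0\}$, it contains a multiple of every transvection, and $\mu(\T_p,\T_p)\subset p^m\Z_p$. Replacing $\T_p$ by $p^{-1}\T_p$ lowers $m$ by two and multiplies $\nu_p$ by $p^3$. So (ii) follows from the proof of (i). We treat the three kinds of primes in turn. For the basic facts on local Hermitian lattices, see \cite{Jac}.

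\smallskip
\noindent\emph{Ramified primes.}
Let $\p$ be the prime of $\OO_p$. Every element of $\T_p$ is $uN_v$ with $u\in\Z_p^\times$ and $v\in S_p(1)$. For $v,v'\in S_p(1)$ we have $\la v,v'\ra\in\p^m$. These vectors are isotropic and $\Tr(\delta^{-1}\OO_p)=\Z_p$, so $q$ is integral on their $\OO_p$-span. Enlarge this span to an $\OO_p$-lattice $\Lambda$ which is maximal subject to $q(\Lambda)\subset\Z_p$. Then $\la\Lambda,\Lambda\ra\subset\OO_p$.

Let $v\in\Lambda$ be primitive and isotropic. Then $\la\Lambda,v\ra=\OO_p$, since otherwise $q$ would be integral on $\Lambda+\p^{-1}v$. Choose $v'\in\Lambda$ with $\la v',v\ra=1$. After adding a multiple of $v$, we may assume that $v'$ is isotropic. It follows that $\T(\Lambda)$ consists of the $uN_v$ with $u\in\Z_p^\times$ and isotropic $v\in\Lambda$, and that (iv) holds.

It also follows that hyperbolic planes split off from $\Lambda$. Put $r=2$ if $p\notin\Delta$, and $r=1$ if $p\in\Delta$. If $r=2$, then $\Lambda$ is a sum of two hyperbolic planes and has volume $1$. If $r=1$, it is the sum of one hyperbolic plane and a maximal anisotropic lattice. As a quadratic lattice, the latter is the maximal order of the quaternion division algebra, so $\vol\Lambda=1/p$. In both cases $\la\ ,\ \ra$ induces an alternating form of rank $2r$ on $\Lambda/\p\Lambda\simeq\F_p^4$. No primitive isotropic vector reduces into its radical.

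Suppose that $v\in\Lambda$ does not reduce into the radical. Since $\Tr(\p\delta^{-1})=\Z_p$, there is $y\in\p\Lambda$ with $\Tr h(v,y)\in\Z_p^\times$. This property depends only on $v$ modulo $\p\Lambda$. As $q(y)\in p\Z_p$, the map $t\mapsto q(v+ty)$ is an isometry of $\Z_p$. So the isotropic vectors in $v+\p\Lambda$ have measure $\vol(\p\Lambda)$.

Hence the primitive isotropic vectors of $\Lambda$ have measure $(1-p^{-2r})\vol\Lambda$. They are equidistributed over the non-zero vectors of the symplectic quotient $\F_p^{2r}$, and they form a proportion $1-p^{-3}$ of all isotropic vectors of $\Lambda$. Therefore
\[
\beta_p\le\frac{(1-p^{-2r})\vol\Lambda}{1-p^{-4}}=b_p .
\]
If $m=1$, then $S_p(1)$ maps into a Lagrangian subspace of $\F_p^{2r}$. Such a subspace contains a proportion $1/(p^r+1)$ of the non-zero vectors. Thus
\begin{equation}\label{ram}
\beta_p\le b_p\Bigl(\frac{1-p^{-3}}{p^r+1}+p^{-3}\Bigr)=b_p\,\frac{1+p^{r-3}}{p^r+1},
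\end{equation}
which is (i). Equality holds if $S_p(1)$ contains all isotropic vectors of $\Lambda$ which map into the Lagrangian.

\smallskip
\noindent\emph{Inert primes.}
Here $\delta$ is a unit, and every transvection is of the form $N_v$ or $pN_v$. The $\OO_p$-span $A$ of $S_p(1)$ is an integral Hermitian lattice. For $v\in S_p(p)$, we have $pv\in S_p(1)$. Also $\la A,v\ra\subset\OO_p$, because $\mu$ is integral and norms have even valuation. Hence $\T_p\subset\T(A)$.

Let $\Lambda$ be maximal among the integral lattices preserved by $\T_p$, and let $\Lambda^\vee$ be its dual. The lattice $\Lambda+(p^{-1}\Lambda\cap p\Lambda^\vee)$ is also integral and preserved by $\T_p$. So it equals $\Lambda$, which means that $p\Lambda^\vee\subset\Lambda$. We have $\la\Lambda,v\ra\supset p\OO_p$ for $v$ primitive in $\Lambda$, and $\la\Lambda,v\ra=\OO_p$ for $v$ primitive in $\Lambda^\vee$. It follows that
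\[
\T(\Lambda)=\{N_v\mid v\in\Lambda\}\cup\{pN_v\mid v\in\Lambda^\vee\},
\]
where $v$ is isotropic. The elements outside $p\T(\Lambda)$ are those with $v\in\Lambda\setminus p\Lambda^\vee$ and $v\in\Lambda^\vee\setminus\Lambda$ respectively. Such a $v$ belongs to a hyperbolic pair of $(\Lambda,h)$, respectively of $(\Lambda^\vee,ph)$. This proves (iv).

A non-degenerate Hermitian space of dimension $r$ over $\F_{p^2}$ has $p^{2r-1}a_r$ non-zero isotropic vectors, where
\[
a_r=(1-(-p)^{-r})(1-(-p)^{1-r}).
\]
Let $t$ be the dimension of $\Lambda^\vee/\Lambda$ over $\F_{p^2}$. It is odd exactly when $p\in\Delta$, and $\vol\Lambda=p^{-t}$. Put $x=\sigma_p(Z\cap\Lambda)$ and $y=p^{-3}\sigma_p(Z\cap\Lambda^\vee)$. Hensel's lemma, applied on $\Lambda\setminus p\Lambda^\vee$ and on $\Lambda^\vee\setminus\Lambda$, gives
\begin{equation}\label{xy}
x-p^{-3}y=p^{-t}a_{4-t},\qquad y-p^{-3}x=p^{t-4}a_t .
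\end{equation}
Since $\nu_p\le x+y$, we obtain
\[
\beta_p\le\frac{p^{-t}a_{4-t}+p^{t-4}a_t}{a_4}=
\begin{cases}
1&(t=0,4),\\
p/(p^2+1)&(t=1,3),\\
2p^2/\bigl((p^2+1)(p^2-p+1)\bigr)&(t=2),
\end{cases}
\]
with equality if $\T_p=\T(\Lambda)$. In each case $\beta_p\le b_p$.

Now let $m=1$. Then $S_p(1)$ spans a lattice which is integral for $p^{-1}h$, and $S_p(p)$ spans one which is integral for $h$. A maximal integral lattice has $t\le1$, and for it \eqref{xy} gives $x=b_pa_4/(1-p^{-6})$. So each of $\nu_p(1)$ and $\nu_p(p)$ is at most $p^{-3}$ times this number. This gives $\beta_p\le 2b_p/(p^3+1)$.

\smallskip
\noindent\emph{Split primes.}
Here $G(\Q_p)=\mathrm{SL}(W)$, and the transvections are the non-zero maps $x\otimes\varphi$ with $\varphi(x)=0$. Choose $W_0$ stable under the compact group $U\cap G(\Q_p)$, and put $\Lambda=W_0\oplus W_0^\vee$. An element of $\T(\Lambda)\setminus p\T(\Lambda)$ is an off-diagonal matrix unit in a suitable basis of $W_0$. Taking minus its transpose proves (iv).

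By a \emph{flag} we mean a pair $\xi=(x,\varphi)$ of primitive vectors with $\varphi(x)=0$, each taken up to a unit. The group $\mathrm{SL}(W_0)$ acts transitively on flags, and we give them the invariant probability measure. Let $k(\xi)\ge1$ be the least power of $p$ with $k(\xi)\,x\otimes\varphi\in\T_p$. If $k$ is identically $1$, then $\nu_p=1-p^{-4}$ and $\beta_p=1$. Multiplying $\varphi$ by $p$ multiplies $\sigma_p$ by $p^{-3}$. So in general $\beta_p$ is the mean of $k^{-3}$. The hypothesis says that
\begin{equation}\label{flag}
k(\xi)\,k(\xi')\,\varphi(x')\,\varphi'(x)\equiv0\pmod{p^m}.
\end{equation}
Every translate of $k$ by $\mathrm{SL}(W_0)$ also satisfies \eqref{flag}. Thus, to bound the mean of a function of $k$, we may use any probability measure on flags, provided that the bound relies only on \eqref{flag}.

An elliptic quadric in $\mathbb P^3(\F_p)$ has $p^2+1$ points, and none of them lies on the tangent plane at another. Lift these points and their tangent planes to a set $E$ of $p^2+1$ flags. Then $\varphi(x')\varphi'(x)$ is a unit for distinct members of $E$. If $m\ge1$, at most one member has $k=1$. Hence $\beta_p\le(1+p^2\cdot p^{-3})/(p^2+1)$, which is (i).

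For (iii), let $(p,m)$ be $(3,2)$ or $(2,3)$. Let $\kappa$ be the measure of the set of flags with $k=1$. We claim that
\begin{equation}\label{kappa}
\kappa\le\tfrac1{27}\quad(p=3),\qquad\kappa\le\tfrac1{16}\quad(p=2).
\end{equation}
On $\Z_p^2$, put $B(a,a')=a_1a_1'+a_2a_2'$ if $p=3$, and $B(a,a')=a_1a_1'+a_1a_2'+a_2a_2'$ if $p=2$. Then $B(a,a)$ is a unit whenever $a\not\equiv0\bmod p$. For $(a,s)\in\Z_p^2\times\Z_p$, consider the flag
\[
x=(1,a,s),\qquad\varphi(y_0,y,y_3)=y_3+B(a,y)-(s+B(a,a))\,y_0 .
\]
Let $\Sigma$ be the set of $(a,s)$ for which this flag has $k=1$. It suffices to bound the Haar measure of $\Sigma$. For two points $(a,s)$ and $(a',s')$ of $\Sigma$, put
\begin{align*}
P&=\varphi(x')=s'-s+B(a,a'-a),\\
P'&=\varphi'(x)=s-s'+B(a',a-a').
\end{align*}
Then $p^m\mid PP'$ and $P+P'=-B(a-a',a-a')$.

For $\alpha\in\F_p^2$, let $\Sigma_\alpha$ be the part of $\Sigma$ with $a\equiv\alpha\bmod p$. On $\Sigma_\alpha$ we have $P\equiv-P'\equiv s'-s\bmod p$, so $s\bmod p$ is constant there. Taking $a=a'$ shows that $a$ determines $s$ modulo $3$ if $p=3$, and modulo $4$ if $p=2$. This proves the bound when at most one $\Sigma_\alpha$ is non-empty.

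Otherwise, take distinct non-empty $\Sigma_\alpha$ and $\Sigma_{\alpha'}$. On their product $P+P'$ is a unit, and $P$ and $P'$ are constant modulo $p$. Hence one of $P,P'$ is divisible by $p^m$ on the whole product. In particular, $a$ determines $s$ modulo $p^m$ on $\Sigma$.

Let $p=3$, and put $t=s+\frac12B(a,a)$. Then $P-P'=2(t'-t)$, and this is a unit. So $t\bmod3$ takes different constant values on different $\Sigma_\alpha$. At most three of them are therefore non-empty, and $\Sigma$ has measure at most $3\cdot\frac19\cdot\frac19=\frac1{27}$.

Let $p=2$, and let $n_\alpha\le4$ be the number of residues $a\bmod4$ which occur in $\Sigma_\alpha$. We may assume that $8\mid P$ on $\Sigma_\alpha\times\Sigma_{\alpha'}$. Taking a double difference gives $B(a-\tilde a,a'-\tilde a')\equiv0\bmod8$ whenever $a,\tilde a$ occur in $\Sigma_\alpha$ and $a',\tilde a'$ occur in $\Sigma_{\alpha'}$. So the vectors $(a-\tilde a)/2$ and $(a'-\tilde a')/2$ span $B$-orthogonal subspaces of $\F_2^2$, and $n_\alpha n_{\alpha'}\le4$. This holds for every pair, so $\sum_\alpha n_\alpha\le8$. Thus $\Sigma$ has measure at most $\frac8{16}\cdot\frac18=\frac1{16}$. This proves \eqref{kappa}.

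For $p=3$ we get $\beta_3\le\kappa+\frac1{27}\le\frac2{27}$. For $p=2$ we use the five flags of $E$, on which $k(\xi)k(\xi')\ge8$ for $\xi\ne\xi'$. If one of them has $k=1$, then $\sum_Ek^{-3}\le1+\frac4{512}=\frac3{16}+\frac{105}{128}$. If none does, then $\sum_Ek^{-3}\le\frac18+\frac4{64}=\frac3{16}$. Averaging over the translates of $E$ gives
\[
\beta_2\le\frac3{80}+\frac{105}{128}\,\kappa<\frac9{100}.\qedhere
\]
\end{proof}

\subsection{The main theorem and its consequences}

We can now prove the result announced in the introduction.

\begin{Thm}[Canonical volume]\label{main}
Let $\Gamma\subset\mathrm{PU}(3,1)$ be a non-uniform congruence lattice which satisfies Assumption \ref{Ass}. Then
\[
D^3\le\tfrac58L^3,\qquad\text{equivalently}\qquad K_{\Xb}^3\ge\tfrac38L^3 .
\]
In particular, $\Xb$ is a minimal threefold of general type.
\end{Thm}

\begin{proof}
Write $\Gamma^1=\Gamma_U$ and $\rho=\rho(\Gamma^1)$. By \eqref{K3} and Lemma \ref{ratio}, we have to show that $\rho\le\frac58$. By Lemma \ref{constants},
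\[
C(3)=\tfrac{135}4,\quad C(4)=30,\quad C(7)=\tfrac{735}{32},\quad C(8)=20,
\]
and $C(d)\le15$ for $d\ge11$. Put $\rho_0=C(d)\prod_pb_p$. Since $\Delta$ is non-empty, we have
\[
\rho_0\le\tfrac25C(d)\le\tfrac{27}2 .
\]
By Propositions \ref{mass} and \ref{local}, $\rho$ is at most $\rho_0$ times any product of factors $\varepsilon_p(m)$ with $m\le m_p$, taken at distinct primes. Note that
\[
b_p\varepsilon_p(1)=\frac1{p(p+1)}\quad(p\text{ special}),\qquad
\varepsilon_p(1)\le\frac{p+1}{p^3+p}\quad(p\text{ not special}).
\]
Lemmas \ref{five} and \ref{attained} give $M\ge5$. So one of the following four cases occurs.

\smallskip
\noindent\emph{Case 1: $m_p\ge1$ for some $p\ge5$.}
If $p$ is not special, then $\rho\le\frac{27}2\cdot\frac3{65}<\frac58$. If $p$ is special, then $p\mid d$ and $\rho\le C(d)/(p(p+1))$. This is $\frac{735}{32\cdot56}<\frac12$ for $d=7$, and at most $\frac{15}{30}$ for $d\ge11$.

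\smallskip
\noindent\emph{Case 2: $m_2\ge3$.}
If $2$ is special, then $d\neq 3$ and $\rho\le30\cdot\frac16\cdot\frac18=\frac58$. If $2$ is neither special nor split, then $\rho\le\frac{27}2\cdot\frac3{10}\cdot\frac18<\frac58$. If $2$ splits, then $d\ge7$ and $\Delta$ contains an odd prime. So $\rho\le\frac{735}{32}\cdot\frac3{10}\cdot\frac9{100}<\frac58$.

\smallskip
\noindent\emph{Case 3: $m_3\ge2$.}
If $3$ does not split, then $\rho\le\frac{27}2\cdot\frac1{27}=\frac12$. If $3$ splits, then $d\ge8$ and $\rho\le20\cdot\frac25\cdot\frac2{27}<\frac58$.

\smallskip
\noindent\emph{Case 4: $m_2\ge1$ and $m_3\ge1$.}
We always have $\varepsilon_2(1)\le\frac5{12}$. The prime $2$ is inert for $d=3$, and the prime $3$ is inert for $d=4$. This gives the following bounds for $\rho$:
\[
\begin{array}{ll}
d=3,\ 3\text{ special}: & \frac{135}4\cdot\frac29\cdot\frac1{12}=\frac58,\\[3pt]
d=3,\ 3\text{ not special}: & \frac{27}2\cdot\frac29\cdot\frac2{15}=\frac25,\\[3pt]
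d=4: & 12\cdot\frac5{12}\cdot\frac1{14}=\frac5{14},\\[3pt]
d\ge7,\ 3\text{ special (so }d\ge15): & 15\cdot\frac5{12}\cdot\frac1{12}=\frac{25}{48},\\[3pt]
d\ge7,\ 3\text{ not special}: & \frac{735}{32}\cdot\frac25\cdot\frac5{12}\cdot\frac2{15}=\frac{49}{96}.
\end{array}
\]
Hence $\rho\le\frac58$ in every case.
\end{proof}

\begin{Cor}[All dimensions]\label{alldim}
Let $n\ge3$, and let $\Gamma\subset\mathrm{PU}(n,1)$ be a torsion-free non-uniform congruence lattice whose parabolic elements are unipotent. Then the toroidal compactification of the ball quotient is of general type.
\end{Cor}

\begin{proof}
For $n=3$ this is Theorem \ref{main}. For $n\ge4$ it is \cite[Theorem C]{BT}.
\end{proof}

\begin{Cor}[Chern numbers and cusps]\label{Chern}
In the situation of Theorem \ref{main}, we have
\[
K_{\Xb}^3\ \ge\ K_{\Xb}\cdot c_2(\Xb)=24\,\chi(\Xb,K_{\Xb})=-6\,\chi_{\rm top}(X)\ \ge\ 24,
\]
and $X$ has at most $-5\,\chi_{\rm top}(X)$ cusps.
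\end{Cor}

\begin{proof}
The residue sequence and $L\cdot D=0$ give $c_2(\Xb)=c_2(\Omega^1_{\Xb}(\log D))$. This class restricts to zero on $D$, where $\Omega^1_{\Xb}(\log D)$ is an extension of trivial bundles. So the proportionality theorem \cite{Mum} gives $K_{\Xb}\cdot c_2(\Xb)=\frac38L^3$ and $\chi_{\rm top}(X)=-\frac1{16}L^3$. By Riemann--Roch, $\chi(\Xb,K_{\Xb})=\frac1{24}K_{\Xb}\cdot c_2(\Xb)$, which is thus a positive integer. Finally, an ample class on an abelian surface has square at least $2$. So the number of cusps is at most $\frac12D^3\le\frac5{16}L^3$.
\end{proof}

\begin{Rem}\label{history}
The preprint version of \cite{BT} states its general type theorem for $n\ge3$, whereas the published theorem is for $n\ge4$. For $n=3$, the preprint considers the elliptic fibration which exists when $K_{\Xb}^3=0$. It chooses a curve of constant $j$-invariant in the base which avoids finitely many given points. Such a curve need not exist when the $j$-map has points of indeterminacy. Our proof does not use this fibration.
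\end{Rem}

\subsection{Non-congruence lattices}\label{noncong.sec}

Without the congruence hypothesis, Lemma \ref{attained} is not available. We can still apply Lemma \ref{five} along modular curves.

\begin{Thm}\label{noncong}
Let $\Gamma\subset\mathrm{PU}(3,1)$ be any non-uniform arithmetic lattice which satisfies Assumption \ref{Ass}. Then
\[
\frac{D^3}{L^3}<\frac27\,C(d)\prod_{p\in\Delta}\frac p{p^2+1}.
\]
Consequently $\Xb$ is of general type, except possibly when $\Gamma$ is not a congruence lattice, $\Delta=\{p\}$, and $(d,p)$ is one of the following thirteen pairs:
\[
\begin{array}{c|ccccccc}
d&3&4&7&8&11&15&20\\ \hline
p&2,3,5&2,3,7&3,5&2,5&2&3&2
\end{array}
\]
\end{Thm}

\begin{proof}
The closure $U$ of $\Gamma^1$ in $G(\A_f)$ is compact and open, by strong approximation. Choose lattices $\Lambda_p$ as in Proposition \ref{local} (iv). For almost all $p$ we may take the self-dual completion of a fixed lattice in $V$. Let $\Gamma_0\subset G(\Q)$ be the common stabilizer of the $\Lambda_p$. Then $\T(\Gamma^1)\subset\T(\Gamma_0)$, and $\rho(\Gamma_0)\le C(d)\prod_pb_p$ by Propositions \ref{mass} and \ref{local}.

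For a positive primitive $N\in\T(\Gamma_0)$, let $k(N)$ be the least positive integer with $k(N)N\in\T(\Gamma^1)$. Let $\Gamma'\subset\Gamma^1\cap\Gamma_0$ be a normal subgroup of finite index in $\Gamma_0$. Computing \eqref{rho} on $\Gamma'\backslash\B$, we see that $\rho(\Gamma^1)/\rho(\Gamma_0)$ is a convex combination of the numbers
\[
\operatorname{av}(N)=\frac1{[\Gamma_0:\Gamma']}\sum_{g\in\Gamma_0/\Gamma'}k(gNg^{-1})^{-3}.
\]
So it suffices to show that $\operatorname{av}(N)<\frac27$.

The transvections $N'$ with $\mu(N,N')=1$ form a principal homogeneous space under the unipotent radical of the stabilizer of $N$. By Proposition \ref{local} (iv), this space meets $\T(\Lambda_p)$ for every $p$. Strong approximation for unipotent groups therefore gives such an $N'$ in $\T(\Gamma_0)$.

Put $N_\pm=(1\pm N)N'(1\mp N)$. The elements $1+N$ and $1+N'$ are the standard unipotent generators of a copy of $\mathrm{SL}_2(\Z)$. So $N,N',N_+,N_-$ are conjugate under $\Gamma_0$. We have $\mu(N_+,N_-)=4$, and $\mu=1$ for the other five pairs. Suppose that one of these four has $k=1$. By Lemma \ref{five}, two of the others have $k\ge5$, and the last has $k\ge2$. The sum of the four values of $k^{-3}$ is then at most $1+\frac2{125}+\frac18<\frac87$. If none has $k=1$, the sum is at most $\frac12$. The same applies to every $\Gamma_0$-conjugate of the quadruple. Hence $\operatorname{av}(N)<\frac27$, which proves the inequality.

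It remains to list the pairs $(d,\Delta)$ with $C(d)\prod_pb_p>\frac72$. If $\#\Delta\ge3$, this product is less than $1$. If $\Delta=\{p\}$, we need $C(d)>\frac{35}4$, so $d\le24$ by Lemma \ref{constants}. The list now follows from the table in that lemma, because $p$ does not split in $F$.
\end{proof}

The following cases remain open.

\begin{Prob}\label{remaining}
Does the inequality $K_{\Xb}^3\ge K_{\Xb}\cdot c_2(\Xb)$, or at least the bigness of $K_{\Xb}$, hold for every non-uniform lattice in $\mathrm{PU}(3,1)$ which satisfies Assumption \ref{Ass}?
\end{Prob}

\section{Examples}\label{Ex.sec}

We first show that the constant in Theorem \ref{main} is optimal. Then we compare the mass formula with a classical modular variety.

\begin{Ex}[A Gaussian lattice with equality]
Let $F=\Q(i)$ and $\p=(1+i)$. Let $V_0$ be the rational Hamilton quaternions, with $q$ the reduced norm, and let $\Lambda_0\subset V_0$ be the Hurwitz order. Then $\Delta=\{2\}$. The lattice $\Lambda=\OO e\oplus\OO f\oplus\Lambda_0$ is self-dual at odd primes, and at $2$ it is maximal in the sense of \S\ref{local.sec}. Put
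\[
A=\OO e\oplus\p f\oplus\Lambda_0,\qquad
\Gamma'=\{g\in G(\Q)\mid(g-1)A\subset\p^3A\}.
\]
Let $\Gamma$ be the image of $\Gamma'$ in $\mathrm{PU}(3,1)$. It is a congruence lattice.

Suppose that the image of $g\in\Gamma'$ is elliptic or parabolic. Then the ratios of the eigenvalues of $g$ are roots of unity. They are congruent to $1$ modulo $\p^3$, so they are equal to $1$. Hence $\Gamma$ satisfies Assumption \ref{Ass}.

For $\Gamma'$ we have $\beta_p=1$ at odd primes. The lattice $A_2$ is the inverse image in $\Lambda_2$ of a Lagrangian subspace of $\F_2^2$. By the equality case of \eqref{ram}, the set of $uN_v$ with $u\in\Z_2^\times$ and isotropic $v\in A_2$ has normalized mass $\frac16$. Since $\la A,A\ra\subset\p$, these transvections satisfy $2uN_v(A_2)\subset\p^3A_2$. Thus $\beta_2\ge\frac18\cdot\frac16$, and
\[
D^3/L^3\ \ge\ \rho(\Gamma')\ \ge\ \tfrac{30}{48}=\tfrac58 .
\]
By Theorem \ref{main}, equality holds. So $K_{\Xb}^3=K_{\Xb}\cdot c_2(\Xb)$ for this threefold.
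\end{Ex}

\begin{Ex}[The Segre cubic]
This example is only a check of the constant $C(d)$ and is not used above. Let $F=\Q(\sqrt{-3})$, and consider the principal congruence subgroup of level $\sqrt{-3}$ in the unitary group of the standard unimodular lattice of signature $(3,1)$. Here $\Delta=\{3\}$, and equality holds in \eqref{ram} at $p=3$. Proposition \ref{mass} gives $\rho=\frac{135}4\cdot\frac1{12}=\frac{45}{16}$.

The Baily--Borel compactification is the Segre cubic. Its ten nodes are the cusps, and its fifteen planes are the branch divisors, each of order three \cite{Hun}. If $H$ is the hyperplane class, the planes add up to $5H$. So the orbifold log canonical class is $L=-2H+\frac23\cdot5H=\frac43H$, and $L^3=\frac{64}9$. The ten exceptional quadrics give $D^3=20$. The ratio is again $\frac{45}{16}$. It exceeds $1$, so the bound $\rho\le\frac58$ does not extend to lattices with torsion.
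\end{Ex}

\appendix
\section{The constants $C(d)$}\label{appendix}

\begin{Lem}\label{constants}
We have $C(d)<\frac{35}4$ for $d>24$. The remaining values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccccc}
d&3&4&7&8&11&15&19&20&23&24\\ \hline
h_F&1&1&1&1&1&2&1&2&3&2\\
|L(-2,\chi_F)|&\frac29&\frac12&\frac{16}7&3&6&16&22&30&48&46\\
C(d)&\frac{135}4&30&\frac{735}{32}&20&\frac{55}4&\frac{225}{16}&\frac{285}{44}&10&\frac{345}{32}&\frac{180}{23}
\end{array}
\]
\end{Lem}

\begin{proof}
The functional equation gives $L(3,\chi_F)=2\pi^3d^{-5/2}|L(-2,\chi_F)|$. Hence
\[
C(d)=\frac{15\,h_F\,d}{w_F\,|L(-2,\chi_F)|}.
\]
The table follows from $L(-2,\chi_F)=-B_{3,\chi_F}/3$, where $B_{3,\chi_F}$ is the generalized Bernoulli number.

Let $d>24$. The Euler product gives $L(3,\chi_F)\ge\zeta(6)/\zeta(3)$, so $C(d)<550\,h_F\,d^{-3/2}$. For $d\ge139$, the claim follows from
\[
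h_F=\frac{\sqrt d}{\pi}L(1,\chi_F)\le\frac{\sqrt d}\pi(2+\log d).
\]
For $24<d<139$, we use the known class numbers. We have $h_F\le2$ for $d=35,40,43$, $h_F\le5$ for $47\le d\le68$, and $h_F=7$ for $d=71$. We also have $h_F\le10$ for $79\le d<139$. In all these cases $h_F\le d^{3/2}/63$, which is enough. The only other discriminants are $d=31$ and $d=39$, with $h_F=3$ and $h_F=4$. For them $\chi_F(2)=1$, so $L(3,\chi_F)>1$ and $C(d)<15\pi^3h_Fd^{-3/2}<8.1$.
\end{proof}

\end{document}
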